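\documentclass[10pt,conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Near-Optimal Scheduling of Jaqal Without Unrolling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jaqal is a quantum assembly language that combines fully explicit scheduling with loops and macros. The two features pull against each other: a short program can be slower than necessary by a factor proportional to the number of qubits, and unrolling it for scheduling can make it exponentially longer. Here we show that a program can be explicit, short, and nearly optimal at once. Our deterministic polynomial-time scheduler accepts arbitrarily nested loops and macros with fixed gate durations and unaliased arguments. If all gates take equal time, it returns ordinary Jaqal whose runtime is within a factor $1+\eps$ of the best schedule of the unrolled circuit. For arbitrary durations the factor is $4+\eps$, and it returns to $1+\eps$ if gates can be split by control channel. The split-gate output grows linearly in $1/\eps$, which we prove is necessary even on three qubits. We also prove that languages built on flat ``moments'' admit no constant-factor guarantee at polynomial size.
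\end{abstract}

\section{Introduction}

Jaqal is the assembly language that Morrison \textit{et al.}\ designed for the QSCOUT trapped-ion testbed and for other platforms with similar needs \cite{jaqal}. A user of such a platform wants three things from a program:

\begin{itemize}
\item \textbf{Explicitness}: The text fixes when every gate runs, and the controller makes no scheduling decisions.
\item \textbf{Compactness}: Repeated structure is written only once.
\item \textbf{Speed}: The program ends as early as the dependencies among its gates allow.
\end{itemize}

Jaqal provides the first two and leaves the third to the programmer. For example, suppose that each gate below takes one unit of time.

\begin{verbatim}
loop N {
    Sxx q[0] q[1]; Sxx q[1] q[2]
    Sxx q[2] q[3]; Sxx q[3] q[4]
}
\end{verbatim}

The $n$-qubit version of this loop takes time $N(n-1)$, while overlapping its iterations takes $2N+n-3$. A single loop can be rewritten by hand. In a nest of loops and macros, however, one macro may be entered with exponentially many patterns of early and late qubits, each calling for a different schedule. We give a scheduler that handles the whole nest without unrolling it, and so obtains all three properties together.

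\subsection{Hardware Model}

We consider a machine with $n$ \emph{wires}. A wire is a qubit or any other resource that must be used in program order. Time is measured in integer \emph{ticks}, under the following conventions:

\begin{itemize}
\item A gate $g$ occupies a nonempty set of wires for $d(g)\ge1$ ticks. Gates on disjoint wires may overlap.
\item A sequential block lasts as long as its statements together.
\item The branches of a parallel block use disjoint wires and start together. The block ends with its longest branch.
\end{itemize}

Unrolling a program gives its \emph{circuit}. A \emph{link} joins two gates that are consecutive on a wire. A \emph{schedule} assigns start times $t(g)\ge0$ such that
\begin{equation}\label{eq:link}
t(v)\ge t(u)+d(u)\quad\text{for every link from $u$ to $v$.}
\end{equation}
Our benchmark $T^*$ is the least runtime of any schedule, however long its description. It equals the largest total duration along a path of links. A program \emph{implements} a circuit if, apart from added idles, it runs the same gates in the same order on every wire.

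QSCOUT 1.0 runs nothing alongside a two-qubit gate. It fits this model if that gate is declared to occupy every wire, in which case $T^*$ refers to the resulting stricter order. Our results offer the most on hardware with parallel entangling gates.

\subsection{Scheduler Goals}

The scheduler meets the requirements below for every statically timed source, a condition defined in Section~\ref{sec:static}. We know of no earlier method that guarantees even a constant-factor approximation of $T^*$, with explicit output of polynomial size, for general nests of loops and macros.

\begin{itemize}
\item
It runs in time polynomial in the source length, $n$, and $1/\eps$, at any nesting depth. Software pipelining \cite{lam} overlaps loop iterations in compact code. Guo and Ying \cite{guo} adapt it to single-level quantum loops with unit-time gates and find experimentally that the depth is close to that of unrolled code. Theirs is the closest earlier work. It also treats index expressions and gate commutation, which we do not.

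\item
It guarantees runtime $(1+\eps)T^*$, with whole gates if durations are equal (Theorem~\ref{thm:whole}) and with split gates otherwise (Theorem~\ref{thm:lanes}). The number $T^*$ can be computed by max-plus matrix products \cite{heaps}, but this does not yield a short schedule. ScaffCC keeps modules intact and trades accuracy for speed in its timing analysis \cite{scaffcc}. Recent work argues for preserving program structure \cite{rovara} and reuses a cached schedule for each subroutine \cite{wang}, with empirical evaluation.

\item
It needs no new syntax and no runtime arithmetic, so Jaqal's guarantee of termination is kept. OpenQASM~3 has richer timing constructs \cite{qasm3}, but does not bound the size of the code that results from resolving them.

\item
Its two concessions are necessary. Exact optimality can require exponential size (Theorem~\ref{thm:size}), and without nested blocks any constant factor can require exponential size (Theorem~\ref{thm:moments}). The latter quantifies the advantage over Cirq's moments claimed in Ref.~\cite{jaqal}. An exponential blowup was already known for merging two compressed words in exact lockstep \cite{shuffle}; our bounds allow idling.
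\end{itemize}

\section{Source Programs}

\subsection{Static Timing}\label{sec:static}

A program is \emph{statically timed} if it meets two conditions:

\begin{enumerate}
\item The duration of a gate statement does not depend on the arguments of the enclosing macro.
\item No macro invocation reaches one qubit under two names. The names of a macro are its qubit arguments and the register qubits that it or its callees mention directly.
\end{enumerate}

Programs whose macros take no arguments always qualify. Other macros can be made to qualify by copying them once for each pattern of durations and aliases that occurs, with the copies counted in the source length. We write $m$ for that length in bits, including loop counts and durations in binary, and we fix a rational $\eps\in(0,1]$.

\subsection{Rules}

Read each parallel block as a sequential one, which does not change the links, and expand each loop by repeated doubling. The source becomes a list of $s=O(m)$ \emph{rules}. Each is a single gate or a concatenation $X=YZ$ of earlier rules, and the last rule $P$ is the whole circuit. The height $h(X)$ is $0$ for a gate and $1+\max(h(Y),h(Z))$ otherwise.

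Let $W(X)$ be the total duration of the gates of $X$, and put
\[
W=W(P),\qquad \lambda=\lceil\log_2W\rceil+2=O(m).
\]
No wire is busy for more than $T^*$ ticks, so $W\le nT^*$.

Arguments need only bookkeeping. Pad the names of each rule to exactly $n$ formal wires. By static timing, each call then binds these by a permutation and leaves durations unchanged. Every macro that we generate takes the argument list of the rule or macro from which it is derived. When it refers to something derived from a descendant rule, it passes the composite substitution, including any angles. We leave these substitutions implicit.

\subsection{Boxes}

We address a gate by a wire and its index on that wire. Storing the number of gates on each wire of each rule lets us follow an address down through the rules.

A \emph{box} is a set of gates that are consecutive on every wire, so it is described by $n$ index intervals. A set is \emph{connected} if the links with both ends in it connect it. The components of a box are boxes on disjoint wires.

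These components can be found in polynomial time. For each rule and wire $q$, precompute the wires that share a gate with $q$. An index interval on $q$ splits into the parts on $q$ of $O(s)$ whole rules, which tells us the wires joined to $q$ within the box.

\section{Templates}

This section builds a nearly optimal schedule from a few reusable partial schedules, which we call \emph{templates}. The earliest start of a gate is a maximum over the wires entering its rule, and the winning wire may change exponentially often. We delay each entering wire slightly so that the winner changes rarely. Shifts are used to a similar end in geometric approximation \cite{shift} and in graph decomposition \cite{mpx}.

\subsection{Offsets}

The \emph{cone} of wire $j$ in a rule $X$ consists of the gates reachable along links from the first gate of $X$ on $j$, including that gate. It is empty if $X$ does not use $j$. The template $t_{X,j}$ assigns an integer to each gate of the cone and $-\infty$ to the other gates. If $X$ is one gate, the value on the cone is $0$.

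For $X=YZ$, set $t_{X,j}=t_{Y,j}$ on $Y$. Let $y_i=t_{Y,j}(u)+d(u)$, where $u$ is the last gate of $Y$ on wire $i$. If there is no such gate, let $y_i$ be $0$ for $i=j$ and $-\infty$ otherwise. For $g$ in $Z$, set
\begin{equation}\label{eq:merge}
t_{X,j}(g)=\max_i\,\bigl(y_i+r_i+t_{Z,i}(g)\bigr).
\end{equation}
The \emph{offsets} $r_i$, chosen separately for each template, are integers with
\[
0\le r_i\le\eta W(Z),\qquad \eta=\frac{\eps}{ns}.
\]

One more application of \eqref{eq:merge}, with $Y$ empty, $Z=P$, and all $y_i=0$, defines the final template $t_*$. We regard it as belonging to a rule of height $h(P)+1\le s$. There are $sn+1$ templates in all.

\begin{lemma}\label{lem:error}
For any choice of offsets, every template satisfies \eqref{eq:link}, and the gates with finite times in a template of $X$ run within $[0,2W(X)]$. The template $t_*$ is a schedule of runtime at most $(1+\eps)T^*$.
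\end{lemma}

\begin{IEEEproof}
We use induction on the rule. Finite values are nonnegative by construction. Inequality \eqref{eq:link} is inherited inside $Y$. It holds inside $Z$ because it is preserved by shifts and pointwise maxima. For a link from $u$ in $Y$ to $v$ in $Z$ on wire $i$, the gate $v$ lies in the cone of $i$ in $Z$, so \eqref{eq:merge} gives it a time of at least $y_i$, as required.

With all offsets zero, \eqref{eq:merge} is the recursion for longest paths. Every finishing time is then at most $W(X)$, and $t_*$ has runtime $T^*$. The offsets increase any finite value by at most $\eta h(X)W(X)$. Indeed, by induction the increase is at most
\[
\eta\bigl(h(X)-1\bigr)\bigl(W(Y)+W(Z)\bigr)+\eta W(Z).
\]
Finally, $\eta h(X)W(X)\le\eps W(X)/n$, which is at most $W(X)$ and at most $\eps T^*$.
\end{IEEEproof}

\subsection{Choosing an Offset}

Along a wire, each term of \eqref{eq:merge} is nondecreasing and grows by a bounded total amount. Two terms therefore cross only a few times for a typical offset. The next lemma finds such an offset deterministically, without scanning the wire.

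Consider a family of pairs $(\phi,\psi)$ of nondecreasing integer sequences, where the two members of a pair have the same indices. A \emph{step} consists of two consecutive indices of one pair. Let $V$ be the sum, over all the sequences, of the last entry minus the first.

\begin{lemma}\label{lem:offset}
For an integer $0\le b\le W$, we can find $r\in\{0,\dots,b\}$ and mark at most $4\lambda^2V/(b+1)$ steps so that the truth value of
\begin{equation}\label{eq:test}
r>\phi(p)-\psi(p)
\end{equation}
changes across no unmarked step. Given access to individual entries, the time taken is polynomial in $\lambda$, $V/(b+1)$, the number of pairs, and the bit lengths of indices and entries.
\end{lemma}

\begin{IEEEproof}
A \emph{run} is an index interval $[p,p']$ of one pair. Its \emph{range} is the set of integers in
\[
\bigl(\phi(p)-\psi(p'),\ \phi(p')-\psi(p)\bigr].
\]
Its \emph{rise} is the size of the range, $\phi(p')-\phi(p)+\psi(p')-\psi(p)$, which is additive over steps. If $r$ is outside the range, then \eqref{eq:test} is constant on the run.

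We maintain an interval $J$ of candidate offsets and a list of live runs. The invariant is that, for every $r\in J$, \eqref{eq:test} changes only at marked steps or inside live runs. Initially $J=\{0,\dots,b\}$ and each whole pair is live. Let $\rho$ be the total rise of the live runs divided by $|J|$.

In each round put $w=\lfloor|J|/(2\lambda)\rfloor$ and cut every live run greedily. That is, find by binary search its longest initial subrun of rise at most $w$, mark the next step if there is one, and continue from the end of that step. A subrun together with its marked step has rise at least $w+1>|J|/(2\lambda)$. The round therefore marks at most $2\lambda\rho$ steps.

If $w=0$, all subruns have empty ranges, and we return any $r\in J$. Otherwise let $J^-$ and $J^+$ consist of the $\lceil(|J|-w)/2\rceil$ smallest and largest elements of $J$. At least $w-1$ integers lie between them, so no subrun has a range meeting both. Replace $J$ by the one for which the subruns meeting it have the smaller total rise, and keep just these subruns live. This preserves the invariant.

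The total rise is at least halved, while $|J|$ is multiplied by a factor between $\frac12(1-\frac1{2\lambda})$ and $\frac12$. Hence there are at most $\log_2(b+1)+1\le\lambda$ rounds, and throughout
\[
\rho\le\Bigl(1-\frac1{2\lambda}\Bigr)^{-\lambda}\frac{V}{b+1}\le\frac{2V}{b+1}.
\]
This bounds the marks. The number of live runs never exceeds the number of pairs plus the number of marks, which bounds the time.
\end{IEEEproof}

\subsection{Seams}

The \emph{owner} of a gate of $Z$ is the least $i$ attaining the maximum in \eqref{eq:merge}. A gate with value $-\infty$ has the owner ``none.''

\begin{lemma}\label{lem:seams}
In polynomial time we can choose all offsets and list, for each template defined by \eqref{eq:merge}, at most
\[
B=n+n^2+16n^3\lambda^2/\eta
\]
links, called its \emph{seams}, with two properties. Every link from $Y$ to $Z$ is a seam, and the two ends of any link within $Z$ that is not a seam have the same owner. Each template can then be evaluated at any gate in polynomial time.
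\end{lemma}

\begin{IEEEproof}
Treat the rules in order, and ignore terms with $y_i=-\infty$. Declare the at most $n$ links from $Y$ to $Z$ to be seams. On each wire of $Z$, the cone of $i$ is a final segment. Declare the links of $Z$ that enter these segments to be seams too; there are at most $n^2$.

Choose the offsets $r_k$ in increasing order of $k$. For each $i<k$ and each wire $q$, form the pair
\[
\phi=y_i+r_i+t_{Z,i},\qquad \psi=y_k+t_{Z,k},
\]
indexed by the gates on $q$ that lie in both cones. Lemma~\ref{lem:error} gives $V\le4n^2W(Z)$. Obtain $r_k$ from Lemma~\ref{lem:offset} with $b=\lfloor\eta W(Z)\rfloor$, and declare the at most $16n^2\lambda^2/\eta$ marked steps to be seams.

Inequality \eqref{eq:test} says that term $k$ of \eqref{eq:merge} exceeds term $i$. Across any remaining link of $Z$, neither the set of finite terms nor any of these comparisons changes. The owner is the last finite term that exceeds all earlier ones, so it does not change either.

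The seams cut the wires of $Z$ into at most $B+n$ segments. Find and store the owner of each by evaluating the $n$ terms at one of its gates. Evaluating the new template now takes one lookup and the evaluation of a single lower template, hence at most $s$ lookups in all.
\end{IEEEproof}

\begin{lemma}\label{lem:copy}
Let $K$ be a connected box of at least two gates with finite times in a template $t$. In polynomial time we can find a template $t'$ and a copy $K'$ of $K$ in its rule such that $K'$ is a box containing both ends of a seam of $t'$, and the times on $K$ and $K'$ differ by a constant.
\end{lemma}

\begin{IEEEproof}
Suppose that $K$ contains no seam of $t$. Being connected, it lies wholly in $Y$ or wholly in $Z$. In the first case $t$ agrees on $K$ with a template of $Y$. In the second, all gates of $K$ have one owner $i$, so $t$ agrees on $K$ with a shift of $t_{Z,i}$. Pass to that template and repeat. We must meet a seam before reaching a one-gate rule.
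\end{IEEEproof}

\section{Jaqal Output}

The templates determine all start times, but evaluating them takes comparisons and additions. This section turns them into Jaqal, which has neither.

\subsection{Block Macros}

A \emph{block macro} is either a single gate statement or a macro with a connected circuit and a body of the following form, in which every callee is an earlier block macro.

\begin{verbatim}
{ < A1 | A2 | ... > ; < B1 | B2 | ... > }
\end{verbatim}

Its height is the depth of its call tree. Block macros use no loops and alternate the two block types, so they obey Jaqal's nesting rules. The next lemma extends the usual extraction of a substring from a grammar \cite{lohrey} to several wires.

\begin{lemma}\label{lem:trim}
Let $A$ be a block macro of height at most $H$ on at most $n$ wires, and let $K$ be a box in its circuit. In polynomial time, and with at most $2n^2H$ new macros, we can implement each component of $K$ by a block macro whose height and runtime are at most those of $A$.
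\end{lemma}

\begin{IEEEproof}
Descend the call tree of $A$. Keep a call that lies wholly in $K$ and drop one that misses $K$; both cases are recognized from index intervals. Any other call is connected, so it contains a link with exactly one end in $K$. There are at most $2n$ such links, and each lies in at most $H$ calls. We therefore open at most $2nH$ calls.

For an opened call, recursion gives one list of macros from its first parallel block and one from its second. The members of each list use disjoint wires. Group the members of both lists into classes connected by shared wires. These at most $n$ classes are the components of the part of $K$ within the call. A class with one member needs no new macro. For any other class, define a block macro from its members in the two lists. Neither of its parallel blocks is longer or higher than the one it came from.
\end{IEEEproof}

We call this operation \emph{trimming}.

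\subsection{Lanes}

A Gate Pulse File describes a gate as a list of pulses, each on one channel \cite{paw}. In this subsection we assume that each wire has its own channel and that the file provides a one-tick idle. We also assume that it exposes the part of each gate on each of its wires as a native operation, which we call a \emph{port}. A port has the arguments and duration of its gate but occupies one wire. Starting all ports of a gate on the same tick executes the gate.

A program can then be one parallel block with a one-wire macro, or \emph{lane}, for each wire.

\begin{verbatim}
< lane0 | lane1 | lane2 >
\end{verbatim}

\begin{theorem}\label{thm:lanes}
Given a statically timed source with arbitrary durations, a deterministic algorithm running in time polynomial in $n$, $m$, and $1/\eps$ produces a statically timed program of ports and idles that implements its circuit. The program has $O(n^5m^6/\eps)$ statements and runtime at most $(1+\eps)T^*$.
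\end{theorem}

\begin{IEEEproof}
For every template $t$ and wire $q$, we build a one-wire block macro $L(t,q)$. It plays the ports of the gates on $q$ that have finite times, separated by the gaps that $t$ prescribes. We omit it if there are no such gates. Each gap takes $O(\lambda)$ calls to macros that idle for powers of two. For a one-gate rule, $L(t,q)$ is a single port.

For a template defined by \eqref{eq:merge}, cut wire $q$ at its seams. The part in $Y$ is $L(t_{Y,j},q)$. Each part in $Z$ with finite times has a single owner $i$, so it is a contiguous part of $L(t_{Z,i},q)$. Extract it by trimming. Join the parts and the gaps between them in a balanced binary tree.

A wire has at most $W$ gates, so this tree has height $O(\lambda)$. Trimming adds no height, so all heights are $O(s\lambda)$. By Lemma~\ref{lem:trim} for one wire, each of the $O(B)$ parts of a template costs $O(s\lambda)$ macros. The total is
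\[
O(sn\cdot B\cdot s\lambda)=O(n^5s^3\lambda^3/\eps).
\]
Finally, precede each $L(t_*,q)$ by an idle up to its first start time, and place the results in one parallel block. Every port of a gate $g$ starts at $t_*(g)$, and Lemma~\ref{lem:error} bounds the runtime.
\end{IEEEproof}

\subsection{Whole Gates}

We now drop the assumptions on the Gate Pulse File and use only the gates of the source. Let $\kappa=1$ if all gates have the same duration, which we then take as the tick. Let $\kappa=4$ otherwise.

\begin{theorem}\label{thm:whole}
Given a statically timed source, a deterministic algorithm running in time polynomial in $n$, $m$, and $1/\eps$ produces a statically timed Jaqal program that implements its circuit with the original gates and has runtime at most $\kappa(1+\eps)T^*$.
\end{theorem}

The idea is to halve time recursively and run the components of each half in parallel. By Lemma~\ref{lem:copy}, it suffices to write macros for components near seams. Seams thus play the role that attractors play in string compression \cite{attractors}. The factor $4$ is the familiar loss in shrinking an interval to a dyadic one.

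\begin{IEEEproof}
Put $c=\lceil12\lambda/\eps\rceil$ and $\gamma=1+2/c\le9/8$.

\emph{Windows.}
A \emph{window} is a nonempty interval $I=[a,b)$ of ticks. In a template $t$, a gate $g$ with finite time occupies the ticks $t(g),\dots,t(g)+d(g)-1$. Its \emph{center} is the tick $t(g)+\lfloor d(g)/2\rfloor$. Let $\Gamma(t,I)$ be the set of gates centered in $I$. Centers increase along each wire, so $\Gamma(t,I)$ is a box, and binary search finds it.

A gate of $\Gamma(t,I)$ with $d(g)\ge2|I|-1$ occupies every tick of $I$, so it shares no wire with another gate of $\Gamma(t,I)$. Thus every gate in a component with at least two gates satisfies
\begin{equation}\label{eq:short}
d(g)\le2|I|-2.
\end{equation}

Call a window \emph{standard} if its length is at most $4W$ and, for some integer $e\ge0$, its ends are multiples of $2^e$ and its length is at most $(2c+2)2^e$. Each tick lies in $O(c^2\lambda)$ standard windows.

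Any window $I$ with $\gamma|I|\le4W$ lies in a standard window of length at most $\gamma|I|$. If $|I|<2c$, it is already standard. Otherwise choose $e$ with $c2^e\le|I|<2c2^e$ and round its ends outward to multiples of $2^e$.

\emph{Cells.}
A \emph{cell} consists of a template $t$, a standard window $I$, and a component $C$ of $\Gamma(t,I)$ that contains both ends of a seam of $t$. Its length is $|I|$, which is at least $2$ by \eqref{eq:short}. A cell is determined by a seam and a standard window containing the center of the seam's first gate. So there are $O(snBc^2\lambda)$ cells, and we can list them.

Applying Lemma~\ref{lem:copy}, shifting the window accordingly, and enlarging it to a standard one gives the following fact.

\begin{itemize}
\item[($*$)] If $\gamma|I|\le4W$, each component of $\Gamma(t,I)$ with at least two gates is a copy of a connected box in a cell of length at most $\gamma|I|$.
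\end{itemize}

\emph{Macros.}
Write $\ell(L)=\log_{4/3}L$. In order of increasing length, we implement each cell of length $L$ by a block macro with height at most $\ell(L)$ and runtime at most $\kappa L\gamma^{\ell(L)}$.

Split the window of the cell into consecutive halves $I_1,I_2$ of lengths $\lceil L/2\rceil$ and $\lfloor L/2\rfloor$. For $i=1,2$, the set $C\cap\Gamma(t,I_i)$ is a union of components of $\Gamma(t,I_i)$. Consider one of them.

If it is a single gate, its duration is at most $\kappa|I_i|$. This is immediate for $\kappa=1$. For $\kappa=4$, it follows from \eqref{eq:short} applied to $C$, since $2L-2\le4\lfloor L/2\rfloor$.

Otherwise, ($*$) places a copy of it in a cell of length at most
\[
\gamma|I_i|\le\tfrac98\cdot\tfrac23L=\tfrac34L.
\]
Trim the macro already built for that cell. The result has height at most $\ell(L)-1$ and runtime at most $\kappa\gamma|I_i|\gamma^{\ell(L)-1}$.

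In both cases the runtime is at most $\kappa|I_i|\gamma^{\ell(L)}$. Put the components from $I_1$ in one parallel block, followed by those from $I_2$ in another. (If one half has no gates, the other has the single component $C$, and we use its macro.) Since centers increase along wires, this implements $C$. Adding the two runtimes completes the induction. Each cell takes at most $2n$ trimmings of macros of height $O(\lambda)$, so the time and the output size are polynomial.

\emph{The program.}
Let $T\le2W$ be the runtime of $t_*$. The box $\Gamma(t_*,[0,T))$ is the whole circuit. Implement each of its components by a single gate, or by ($*$) and trimming, and run them in parallel. Since $1+\ell(4W)\le3\lambda$, the runtime is at most
\[
\kappa T\gamma^{3\lambda}\le\kappa T\exp(\eps/2)\le\kappa(1+\eps)^2T^*.
\]
Carrying out the construction with $\eps/3$ in place of $\eps$ proves the theorem.
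\end{IEEEproof}

We do not claim that $4$ is the best constant. Some constant above $1$ is unavoidable for whole gates of unequal duration, whatever the program size. The standard example is the four-task N network \cite{salamon}. Take gates on the wire sets $\{1,2\}$, $\{3\}$, $\{1\}$, $\{2,3\}$, in this order, with durations $1,2,2,1$. Then $T^*=3$. The circuit is connected, so its outermost division must be sequential, and each of the six possible divisions costs at least $4$.

\section{Limits}

\subsection{Program Size}

Theorem~\ref{thm:lanes} gives size proportional to $1/\eps$. The following source shows that this is optimal up to logarithmic factors. Every gate takes one tick, and $N\ge2$.

\begin{verbatim}
register q[3]
loop N {
    Sxx q[0] q[2]; loop N { Sx q[0] }
    Sx q[1]
    Sxx q[1] q[2]; loop N { Sx q[1] }
}
loop N { Sx q[0] }
\end{verbatim}

\begin{theorem}\label{thm:size}
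A statically timed three-qubit program that implements this circuit, with whole gates or with ports, in time at most $T^*+\Delta$ has at least $(N-\Delta)/6$ statements.
\end{theorem}

The source has $O(\log N)$ bits, so exact optimality requires exponential size. For small $\eps$, taking $N=\lfloor1/(2\eps)\rfloor-2$ shows that runtime $(1+\eps)T^*$ requires $\Omega(1/\eps)$ statements.

\begin{IEEEproof}
Let $\alpha_i$ and $\beta_i$ be the start times of the two \texttt{Sxx} gates of iteration $i$, for $0\le i<N$. Each of \texttt{q[0]} and \texttt{q[1]} carries $N(N+2)$ gates. Running both without pause gives $\alpha_i=i(N+1)$ and $\beta_i=i(N+2)+1$, which respects the order on \texttt{q[2]}. Hence $T^*=N(N+2)$, and in the given program \texttt{q[0]} idles for at most $\Delta$ ticks.

Let $D$ be the number of distinct values of $\delta_i=\beta_i-\alpha_i$ in that program. If $\delta_i=\delta_j$ with $i<j$, then
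\[
\alpha_j-\alpha_i=\beta_j-\beta_i\ge(j-i)(N+2),
\]
so \texttt{q[0]} idles for at least $j-i$ ticks between $\alpha_i$ and $\alpha_j$. Walk from index $0$ to index $N-1$ by alternately jumping to the last index with the current value of $\delta$ and advancing by one. There are at most $D-1$ advances, and the jumps have total length at most $\Delta$. Thus $D\ge N-\Delta$.

Each $\delta_i$ separates the starts of two consecutive non-idle operations on \texttt{q[2]}. The smallest executed construct containing both is not a parallel block, because its branches use disjoint wires. It may be a sequential block, in which case the later operation is the first on \texttt{q[2]} within one of the block's statements. Otherwise it is a loop statement, with the operations in consecutive iterations.

By static timing, $\delta_i$ is determined by the case, the statement, and which of the three formal wires of the enclosing macro denotes \texttt{q[2]}. Each statement therefore accounts for at most six values.
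\end{IEEEproof}

\subsection{Moments}

A \emph{moment program} may use loops and macros freely, but its parallel blocks contain only native gates. This restriction rules out any analogue of Theorem~\ref{thm:whole}.

\begin{theorem}\label{thm:moments}
For each $n\ge2$ there is a statically timed $n$-qubit source of $O(n^2\log n)$ bits, with unit-time gates, such that every moment program with $M$ statements implementing its circuit has runtime at least
\[
\frac{n}{2\log_2M}\,T^*.
\]
\end{theorem}

\begin{IEEEproof}
Put $Q=2(n+1)$ and $T=Q^{2n}$. Give wire $i$, for $1\le i\le n$, its own two single-qubit gate names $F_i$ and $G_i$. The wire alternates $Q^{2i-1}$ copies of $F_i$ with $Q^{2i-1}$ copies of $G_i$ until it has run $T$ gates. Three loops per wire describe this circuit, and $T^*=T$.

Delete any idles from the moment program and let $T'$ be its runtime. Since $M\ge2$, we may assume $T'\le nT$. Let $\tau$ be a uniformly random tick, and let $S$ be the set of gate names executed at $\tau$. This set is determined by one statement, so it takes at most $M$ values.

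Put $U_i=\lfloor\tau/Q^{2i}\rfloor$, so that $U_i$ is a function of $U_{i-1}$. Write $\mathsf H$ for entropy and $\mathsf I$ for mutual information. The chain rule gives
\[
\log_2M\ge\mathsf H(S)\ge\sum_{i=1}^n\mathsf I(S;U_{i-1}\mid U_i).
\]
Let $S_i$ record whether wire $i$ runs $F_i$, $G_i$, or nothing at $\tau$, and let $E_i$ indicate that it runs something. Both are functions of $S$, so the $i$th summand is at least
\begin{equation}\label{eq:entropy}
\mathsf H(S_i\mid U_i,E_i)-\mathsf H(S_i\mid U_{i-1},E_i).
\end{equation}

Each value of $U_i$ or $U_{i-1}$ specifies a period of time. A period with $u$ copies of $F_i$ and $v$ copies of $G_i$ contributes $(u+v)h_2(u/(u+v))/T'$ to the corresponding entropy, where $h_2$ is the binary entropy function. The contribution is zero if $uv=0$. It always lies between $(u+v-|u-v|)/T'$ and $(u+v)/T'$.

There are at most $nT/Q^{2i}$ periods of $U_i$, each with $|u-v|\le Q^{2i-1}$. The first entropy in \eqref{eq:entropy} is therefore at least $(1-n/Q)T/T'$. Fewer than $T/Q^{2i-1}$ periods of $U_{i-1}$ contain both names, and each has at most $Q^{2i-2}$ ticks. The second entropy is therefore at most $T/(QT')$.

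It follows that \eqref{eq:entropy} is at least $T/(2T')$. Summing over $i$ gives $\log_2M\ge nT/(2T')$.
\end{IEEEproof}

\section{Metaprogramming}

Jaqal assigns classical computation to a metaprogram that runs before the circuit does, and the scheduler belongs there. A user writes loops and macros that express only the order of gates. The metaprogram supplies the timing, and the controller receives ordinary Jaqal.

Theorems~\ref{thm:lanes} and~\ref{thm:whole} use nothing about a gate except its wires and duration. They would therefore also cover an extension of Jaqal with fixed-latency feedback. A classical bit would be one more wire, and a conditional gate would occupy that wire and its qubits for a fixed slot whether or not it fires.

Three limitations remain. We have not implemented the scheduler, and its worst-case exponents are large. The benchmark $T^*$ keeps the order of gates on each wire, so gains from commutation or from reordering access to a shared resource need a separate pass. Finally, when durations or aliases depend on macro arguments, making the source statically timed may take exponentially many copies. We do not know whether the same guarantees hold without that step.

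\begin{thebibliography}{00}
\bibitem{jaqal} B. C. A. Morrison, A. J. Landahl, D. S. Lobser, K. M. Rudinger, A. E. Russo, J. W. Van Der Wall, and P. Maunz, ``Just another quantum assembly language (Jaqal),'' 2020, arXiv:2008.08042.
\bibitem{lam} M. Lam, ``Software pipelining: An effective scheduling technique for VLIW machines,'' in Proc. PLDI, 1988.
\bibitem{guo} J. Guo and M. Ying, ``Software pipelining for quantum loop programs,'' 2020, arXiv:2012.12700.
\bibitem{heaps} S. Gaubert and J. Mairesse, ``Modeling and analysis of timed Petri nets using heaps of pieces,'' IEEE Trans. Autom. Control \textbf{44} (4), 683, (1999).
\bibitem{scaffcc} A. JavadiAbhari \textit{et al.}, ``ScaffCC: Scalable compilation and analysis of quantum programs,'' 2015, arXiv:1507.01902.
\bibitem{rovara} D. Rovara \textit{et al.}, ``Why are we unrolling? The importance of structured quantum programs for compilation,'' 2026, arXiv:2609.16171.
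\bibitem{wang} H. Wang, W.-H. Lin, Z. Chen, E. Z. Zhang, and J. Cong, ``Demand-driven routing space for lattice-surgery compilation,'' 2026, arXiv:2610.30747.
\bibitem{qasm3} A. W. Cross \textit{et al.}, ``OpenQASM 3: A broader and deeper quantum assembly language,'' 2021, arXiv:2104.14722.
\bibitem{shuffle} A. Bertoni, C. Choffrut, and R. Radicioni, ``Literal shuffle of compressed words,'' in Proc. IFIP TCS, 2008.
\bibitem{shift} D. S. Hochbaum and W. Maass, ``Approximation schemes for covering and packing problems in image processing and VLSI,'' J. ACM \textbf{32} (1), 130, (1985).
\bibitem{mpx} G. L. Miller, R. Peng, and S. C. Xu, ``Parallel graph decompositions using random shifts,'' in Proc. SPAA, 2013.
\bibitem{lohrey} M. Lohrey, ``Algorithmics on SLP-compressed strings: A survey,'' Groups Complex. Cryptol. \textbf{4} (2), 241, (2012).
\bibitem{paw} D. Lobser \textit{et al.}, ``JaqalPaw: A guide to defining pulses and waveforms for Jaqal,'' 2023, arXiv:2305.02311.
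\bibitem{attractors} D. Kempa and N. Prezza, ``At the roots of dictionary compression: String attractors,'' in Proc. STOC, 2018.
\bibitem{salamon} A. Z. Salamon and V. Galpin, ``Bounds on series-parallel slowdown,'' 2009, arXiv:0904.4512.
\end{thebibliography}
\end{document}
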